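\documentclass[12pt,letterpaper]{article}
\usepackage{amsmath,amssymb,theorem,cite}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newenvironment{Proof}{\medskip\par\noindent{\bf Proof:\,}}{{\mbox{\,$\blacksquare$}\par}}
\newcommand{\avg}[1]{\langle #1\rangle}
\allowdisplaybreaks

\begin{document}

\title{The Capacity of Cache-Aided Private Information Retrieval with an Unknown and Reusable Cache}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study private information retrieval (PIR) of one of $K$ messages from $N$ replicated, non-colluding databases by a user who secretly caches a fraction $r$ of every message. Wei, Banawan and Ulukus showed that a secret cache lowers the download cost below that of memory-sharing, but their scheme can use the cache only once. Tandon asked whether any gain remains when the cost of refreshing the cache is counted, and what the resulting tradeoff is. We show that a gain remains. For a fixed uncoded cache that must serve arbitrarily many retrievals, with the whole demand sequence kept private, we prove that the optimal normalized download cost is
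\[
D^*(r)=(1-r)\left(1+\frac{1-r}{N}+\cdots+\Big(\frac{1-r}{N}\Big)^{K-1}\right)
\]
for all $K$, $N$ and $r$. The converse holds for nonlinear answers. The same amortized cost is achieved by a user who starts with an empty cache and pays for every bit. As $K\to\infty$, the cost tends to $\frac{N(1-r)}{N-1+r}$. This limit cannot be lowered by updating the cache, even if each message is cached in an arbitrarily coded form. For $N\geq2$, it also cannot be lowered by a fixed cache that is an arbitrary function of all the messages. Joint coding and updating together are asymptotically worth at most a doubling of the cache, and the factor $2$ is sharp for a single database.
\end{abstract}

\section{Introduction}
In private information retrieval (PIR) \cite{Chor}, a user obtains one of $K$ messages from $N$ databases while hiding the index of that message from each of them. Sun and Jafar \cite{SunJafar} proved that the smallest download per desired bit, whose reciprocal is the PIR capacity, is $1+\frac1N+\cdots+\frac1{N^{K-1}}$. Tandon \cite{Tandon} gave the user a cache that holds a fraction $r$ of the library. If the databases know what is cached, the optimal cost is
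\begin{align}\label{known}
\hat D(r)=(1-r)\left(1+\frac1N+\cdots+\frac1{N^{K-1}}\right),
\end{align}
which is attained by memory-sharing. Such a cache only shortens the messages.

A cache that is unknown to the databases can also cancel interference. Wei, Banawan and Ulukus \cite{WBU} gave inner and outer bounds for unknown uncoded caches and showed a substantial \emph{unawareness gain} over \eqref{known}. Related work treats partially known caches \cite{WBU2}, coded caches \cite{Seo}, and side information consisting of whole messages \cite{Kadhe,Chen}.

These works measure the cost of a single retrieval, and the scheme of \cite{WBU} cannot be repeated with the same cache. For example, when $K=3$, $N=2$ and $r=\frac13$, it asks a database for the sum of an uncached bit of the desired message and the cached bits of the other two messages. Two such queries share at least two bits if the demands are equal, and exactly one bit otherwise. Accordingly, \cite{WBU} assumes that the cache is supplied or refreshed by an outside source, whose traffic is not counted. Tandon \cite{Tandon} had anticipated this issue. He asked whether memory-sharing can be beaten when the refresh is paid for, and asked for the resulting tradeoff.

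Repeated retrieval has been studied in other models. In the online PIR problem of \cite{Kazemi}, there is one database and the user's knowledge grows with each round. In PIR with client preprocessing \cite{CGK,ISW}, the client stores secret parities and replaces them as they are consumed. Ishai, Shi and Wichs \cite{ISW} give nearly matching bounds on storage versus bandwidth for one server with information-theoretic privacy. The loss of cache secrecy over several rounds has also been noted in coded caching \cite{Gholami}. To the best of our knowledge, the download capacity with a reused cache has not been determined.

In this paper, we determine this capacity for the uncoded caches of \cite{WBU}, for all $K$, $N$ and $r$. The result shows that one cache can serve any prescribed number of retrievals at a cost strictly below \eqref{known}. The cost of filling the cache can then be amortized, so the answer to Tandon's first question is yes. We also determine his tradeoff for large $K$ whenever the messages are cached separately, under any refresh policy.

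Our scheme hides the user among virtual users, as in demand-private coded caching \cite{WanCaire,Kamath}, with a virtual user for every demand \emph{sequence}. It superposes the coded delivery of \cite{MAN,YMA} and the PIR code of Tian, Sun and Chen \cite{TSC}, so that both are carried by the same answer bits. For the converse, we assign to each message bit a density that measures how heavily a database uses it over time. These densities form the lexicographically optimal base \cite{Fujishige} of a polymatroid. Privacy makes them insensitive to the current demand, and an induction on their geometric means gives the exact bound.

\section{System Model}
Each of $N\geq1$ non-colluding databases stores $W=(W_1,\dots,W_K)$, where the messages are independent and uniform strings of $L$ bits. We write $[K]=\{1,\dots,K\}$. The user has a private, finite-valued random variable $R$ that is independent of $W$. The initial cache content $Z_0$ is a function of $(R,W)$.

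The user retrieves $T$ messages in succession. The demand sequence $\theta=(\theta_1,\dots,\theta_T)\in[K]^T$ is arbitrary, and $\theta_t$ becomes known to the user only at time $t$. At that time, the user sends database $n$ a query $Q_{n,t}$, which is a function of $(R,\theta_{1:t})$. It receives an answer $A_{n,t}$, which is a function of $(Q_{n,t},W)$. It then keeps a cache $Z_t$, which is a function of $(R,\theta_{1:t},Z_{t-1},A_{1:N,t})$. Each $Z_t$ has at most $rKL$ bits, where $r\in[0,1]$ is the \emph{caching ratio}. Like the cached bit indices in \cite{WBU}, the variables $R$ and $\theta_{1:t}$ do not count toward the cache size.

The \emph{privacy constraint} is that, for every $n$,
\begin{align}\label{privacy}
\text{the distribution of }(Q_{n,1},\dots,Q_{n,T})\text{ is the same for all }\theta\in[K]^T.
\end{align}
The \emph{reliability constraint}, with tolerance $\delta$, is that for every $\theta$ and $t$,
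\begin{align}\label{reliability}
H(W_{\theta_t}|Z_{t-1},A_{1:N,t},R)\leq\delta L.
\end{align}
The normalized download cost, which by \eqref{privacy} does not depend on $\theta$, is
\begin{align}\label{cost}
D=\frac1{TL}\sum_{t=1}^T\sum_{n=1}^NH(A_{n,t}|Q_{n,t}).
\end{align}
Our converses apply to \eqref{cost}. Our schemes have zero error, and for them we count the expected number of bits actually downloaded.

A cache is \emph{fixed} if $Z_t=Z_0$ for all $t$. It is \emph{separately coded} if $Z_t=(Z_{t,1},\dots,Z_{t,K})$, where $Z_{t,k}$ is a function of $(R,\theta_{1:t},W_k)$ with at most $rL$ bits. It is \emph{uncoded} if, in addition, $Z_{t,k}$ consists of bits of $W_k$ whose positions do not depend on $W$.

For a class of caches, let $D_T(r)$ be the infimum of the numbers $D$ such that, for every $\delta>0$, some scheme in the class, of any message length, has cost at most $D$. The optimal long-run cost of the class is $\limsup_{T\to\infty}D_T(r)$. We denote it as follows.
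\begin{center}
\begin{tabular}{|l|l|}\hline
$D^*(r)$ & fixed uncoded caches\\ \hline
$D^*_{\rm fix}(r)$ & fixed caches with arbitrary content\\ \hline
$D^*_{\rm sep}(r)$ & separately coded caches with arbitrary updates\\ \hline
$D^*_{\rm dyn}(r)$ & arbitrary content and arbitrary updates\\ \hline
\end{tabular}
\end{center}
The first class is contained in the other three, and for $T=1$ it is the model of \cite{WBU}. The last class is Tandon's dynamic problem. Any download made to refresh the cache is part of the answers, and is counted in \eqref{cost}.

\section{Main Results and Discussions}
Throughout the paper, let
\begin{align}
\rho=\frac{1-r}{N},\qquad \Phi(r)=(1-r)\left(1+\rho+\cdots+\rho^{K-1}\right).
\end{align}
We begin with the exact tradeoff for a reusable uncoded cache.

\begin{theorem}[Optimal tradeoff]\label{thm:main}
For all $K\geq1$, $N\geq1$ and $r\in[0,1]$,
\begin{align}
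D^*(r)=\Phi(r)=(1-r)+\frac{(1-r)^2}{N}+\cdots+\frac{(1-r)^K}{N^{K-1}}.
\end{align}
More precisely, fixed uncoded caches satisfy $\Phi(r)-CT^{-1/4}\leq D_T(r)\leq\Phi(r)$ for every $T$, where $C$ depends only on $K$ and $N$.
\end{theorem}

The achievability is proved in Section~\ref{sec:ach} and the converse in Section~\ref{sec:conv}. For $r=0$, the formula is that of Sun and Jafar. For $N=1$, it equals $\frac{1-r}{r}\big(1-(1-r)^K\big)$, which is the optimal load of decentralized coded caching with uncoded prefetching when all $K$ files are requested \cite{YMA}.

\begin{corollary}[Unawareness gain with paid prefetching]\label{cor:tandon}
Let $K\geq2$ and $0<r<1$. A user who starts with an empty cache, communicates only with the $N$ databases, and pays for every downloaded bit can approach the amortized cost $\Phi(r)$. This is strictly smaller than the memory-sharing cost $\hat D(r)$.
\end{corollary}
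\begin{Proof}
The user downloads all the messages from one database and keeps the bits that Theorem~\ref{thm:main} requires. This request is deterministic, so it reveals nothing about which bits are kept. Over the next $T$ retrievals it adds $K/T$ to the cost, and $T$ is arbitrary. The procedure can be repeated indefinitely with independent randomness. Finally, $\Phi(r)<\hat D(r)$ because $\rho<\frac1N$.
\end{Proof}

Table~\ref{tab:compare} compares the three settings for large $K$. For $N\geq2$, the asymptotic unawareness gain found in \cite{WBU} is the factor $\frac{1-r}{1+r/(N-1)}$. Theorem~\ref{thm:main} shows that exactly the denominator of this factor survives unlimited reuse.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.6}
\caption{Normalized download cost as $K\to\infty$, for $N\geq2$.}\label{tab:compare}
\begin{tabular}{|l|c|c|}\hline
Uncoded cache & Cost & $N=2$, $r=\frac13$\\ \hline
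Known to the databases \cite{Tandon} & $\frac{N(1-r)}{N-1}$ & $\frac43$\\ \hline
Unknown and reused (Theorem~\ref{thm:main}) & $\frac{N(1-r)}{N-1+r}$ & $1$\\ \hline
Unknown and used once, $r\leq\frac1{N+1}$ (scheme of \cite{WBU}) & $\frac{N(1-r)^2}{N-1+r}$ & $\frac23$\\ \hline
\end{tabular}
\end{table}

Next, we show that the large-$K$ limit holds for much wider classes of caches.

\begin{theorem}[Coded and updated caches]\label{thm:coded}
For all $K$, $N$ and $r$,
\begin{align}\label{sepbound}
D^*_{\rm sep}(r)\geq\frac{N(1-r)}{N-1+r+\frac NK}.
\end{align}
If $N\geq2$ or $r\geq\frac12$, then
\begin{align}\label{fixbound}
D^*_{\rm fix}(r)\geq\frac{N(1-r)}{N-1+r+\frac N{2K-1}}.
\end{align}
\end{theorem}

Unless $(N,r)=(1,0)$, we have $\Phi(r)\leq\frac{N(1-r)}{N-1+r}<\infty$, so both bounds are tight as $K\to\infty$. For $N\geq2$, our fixed uncoded cache is within a factor $1+\frac2K$ of optimal in both classes. The last result concerns caches with no restriction at all.

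\begin{theorem}[Unrestricted caches]\label{thm:dyn}
For all $K$, $N$ and $r$, with $r'=2r-r^2$,
\begin{align}\label{dynbound}
\frac{N(1-r')}{N-1+r'+\frac NK}\leq D^*_{\rm dyn}(r)\leq\Phi(r).
\end{align}
If $N=1$, $M=rK$, and $2M$ is an integer, then
\begin{align}\label{single}
\frac{K-2M}{2M+1}\leq D^*_{\rm dyn}(r)\leq\frac{K+2M}{2M+1}.
\end{align}
\end{theorem}

Since $r'\leq2r$, for large $K$ no cache does better than a fixed uncoded cache of twice the size. The factor $2$ cannot be reduced in general. For $N=1$ and $1\ll M\ll K$, Theorem~\ref{thm:main} gives $D^*\sim K/M$, while \eqref{single} gives $D^*_{\rm dyn}\sim K/(2M)$. Theorems~\ref{thm:coded} and~\ref{thm:dyn} are proved in Section~\ref{sec:gap}.

\section{Achievability Proof}\label{sec:ach}
All sums of bits in this section are modulo $2$.

\subsection{Motivating Example: $K=2$ Messages, $N=2$ Databases, $T=2$ Retrievals}
Let $L=6$, and write
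\[
W_1=(a_0,a_1,a_{00},a_{01},a_{10},a_{11}),\qquad W_2=(b_0,b_1,b_{00},b_{01},b_{10},b_{11}).
\]
We regard $00,01,10,11$ as the names of four virtual users. The user picks a secret uniform name $v$ and caches $a_v$ and $b_v$, so $r=\frac16$.

At time $t$, the names are split into two pairs according to their $t$th digit. The user assigns the pair containing $v$ to the desired message and the other pair to the other message, and announces the assignment. Since the digits of $v$ are independent and uniform, the two announcements reveal nothing about the demands. Each database also receives a uniform vector $h\in\{0,1\}^2$, and the vectors sent to the two databases differ exactly in coordinate $\theta_t$. A database returns the corresponding column of Table~\ref{tab:example}.

\begin{table}[h]
\centering
\caption{Query table when $00,01$ are assigned to $W_1$ and $10,11$ to $W_2$.}\label{tab:example}
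\begin{tabular}{|c|c|c|c|c|}\hline
Name & $h=(0,0)$ & $h=(1,0)$ & $h=(0,1)$ & $h=(1,1)$\\ \hline
$00$ & $a_0$ & $a_1+a_{00}$ & $a_0+b_{00}$ & $a_1+a_{00}+b_{00}$\\ \hline
$01$ & $a_0$ & $a_1+a_{01}$ & $a_0+b_{01}$ & $a_1+a_{01}+b_{01}$\\ \hline
$10$ & $b_0$ & $b_0+a_{10}$ & $b_1+b_{10}$ & $b_1+a_{10}+b_{10}$\\ \hline
$11$ & $b_0$ & $b_0+a_{11}$ & $b_1+b_{11}$ & $b_1+a_{11}+b_{11}$\\ \hline
\end{tabular}
\end{table}

A user who wants $W_1$ receives either the first two columns or the last two. Row $v$ and the cache give $a_0$ and $a_1$. The sum of the two columns then gives $a_u$ for every name $u$. The first column has only two distinct bits, so each database sends $\frac72$ bits on average. The cost is $\frac76$, while memory-sharing costs $\frac54$.

\subsection{Achievable Scheme for Arbitrary $K$, $N$, $T$}
The cases $K=1$ and $r=1$ are immediate, and for $r=0$ we repeat the scheme of \cite{SunJafar} independently. Assume $K\geq2$ and $0<r<1$. In this subsection, messages are indexed by $\mathbb Z_K$ and databases by $\mathbb Z_N$.

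Take a large $T'\geq T$. The set of virtual users is $\mathcal V=\mathbb Z_K^{T'}$. Let $V=|\mathcal V|$ and $\tau=\lfloor rV\rfloor\geq1$. Message $W_k$ consists of bits $w_{k,j,\mathcal S}$, where $\mathcal S\subseteq\mathcal V$ and
\[
|\mathcal S|=\tau-1,\ j\in\mathbb Z_N,\qquad\text{or}\qquad|\mathcal S|=\tau,\ j\in\mathbb Z_N\setminus\{0\}.
\]
For $|\mathcal S|=\tau$ we set $w_{k,0,\mathcal S}=0$. The message length is
\begin{align}\label{length}
L=N\binom V{\tau-1}+(N-1)\binom V\tau.
\end{align}

\begin{enumerate}
\item \emph{Prefetching:} The user draws $v\in\mathcal V$ uniformly and caches all bits $w_{k,j,\mathcal S}$ with $v\in\mathcal S$. This is at most a fraction $\tau/V\leq r$ of each message.
\item \emph{Queries:} At time $t$, the user sets $\sigma_t=\theta_t-v_t\in\mathbb Z_K$ and draws a fresh uniform vector $g_t\in\mathbb Z_N^K$. It sends
\begin{align}
Q_{n,t}=(\sigma_t,\ g_t+n\,\mathbf e_{\theta_t}),
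\end{align}
where $\mathbf e_k$ is the $k$th unit vector.
\item \emph{Answers:} A database that receives $(\sigma,h)$ at time $t$ gives each virtual user $u$ the demand $d(u)=u_t+\sigma$. Note that $d(v)=\theta_t$. For every $\mathcal S$ of size $\tau$, it computes
\begin{align}\label{answer}
Y_{\mathcal S}=\sum_{u\in\mathcal S}w_{d(u),\,h_{d(u)},\,\mathcal S\setminus\{u\}}+\sum_{k\in\mathbb Z_K}w_{k,\,h_k,\,\mathcal S}.
\end{align}
If $h\neq0$, it returns all these bits. If $h=0$, it returns only those for which $\mathcal S$ meets $\mathcal L$, where $\mathcal L$ is a public set containing one virtual user with each demand.
\end{enumerate}

\subsubsection{Decodability, Privacy, and Download Cost}
\paragraph{Decodability:} The bits omitted when $h=0$ are recovered by an identity from \cite{YMA}, whose proof we recall. Let $\mathcal S\cap\mathcal L=\emptyset$ and $\mathcal B=\mathcal S\cup\mathcal L$. Then $\sum_{\mathcal P}Y_{\mathcal B\setminus\mathcal P}=0$, where $\mathcal P$ ranges over the subsets of $\mathcal B$ that contain exactly one virtual user with each demand. Indeed, the second sum in \eqref{answer} vanishes for $h=0$. The remaining terms are indexed by pairs $(\mathcal P,u)$ with $u\in\mathcal B\setminus\mathcal P$, and exchanging $u$ with the member of $\mathcal P$ that has the same demand matches them in equal pairs. The choice $\mathcal P=\mathcal L$ gives $Y_{\mathcal S}$, and every other choice gives a bit that was returned.

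Thus the user knows every $Y_{\mathcal S}$ from every database. Write $k=\theta_t$. Across the databases, $h_k$ takes each value in $\mathbb Z_N$ once, and the other coordinates of $h$ do not change.

If $v\in\mathcal S$, every term of \eqref{answer} is cached or zero, except for $w_{k,h_k,\mathcal S\setminus\{v\}}$. Together with the cache, these answers give all bits of $W_k$ whose index set has size $\tau-1$.

If $v\notin\mathcal S$, the user subtracts from $Y_{\mathcal S}$ the terms of the first sum with $d(u)=k$, which are now known. What remains is $w_{k,h_k,\mathcal S}+I_{\mathcal S}$, where $I_{\mathcal S}$ involves only the other messages and is the same at all databases. The database with $h_k=0$ gives $I_{\mathcal S}$, and the others give $w_{k,j,\mathcal S}$ for all $j\neq0$. The remaining bits of $W_k$ are cached.

\paragraph{Privacy:} The variables $v_1,\dots,v_T,g_1,\dots,g_T$ are independent and uniform. Hence, for every $\theta$ and $n$, the queries $Q_{n,1},\dots,Q_{n,T}$ are independent and uniform on $\mathbb Z_K\times\mathbb Z_N^K$. This gives \eqref{privacy}.

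\paragraph{Download cost:} A database receives $h=0$ with probability $N^{-K}$, and in that case it omits $\binom{V-K}{\tau}$ bits. Therefore,
\begin{align}
D=\frac{N\left[\binom V\tau-N^{-K}\binom{V-K}\tau\right]}{N\binom V{\tau-1}+(N-1)\binom V\tau}.
\end{align}
As $T'\to\infty$, we have $\binom V{\tau-1}/\binom V\tau\to\frac r{1-r}$ and $\binom{V-K}\tau/\binom V\tau\to(1-r)^K$. Hence
\begin{align}
D\to\frac{N(1-\rho^K)}{\frac{Nr}{1-r}+N-1}=(1-r)\frac{1-\rho^K}{1-\rho}=\Phi(r),
\end{align}
which proves $D_T(r)\leq\Phi(r)$.

\section{Converse Proof}\label{sec:conv}
Consider any scheme with a fixed uncoded cache $Z$, and assume $r<1$. The induction of \cite{SunJafar,Tandon} cannot be conditioned on $Z$, because the queries and the cached positions together may reveal the demand. Removing $Z$ from the conditioning at the price of its entropy, as in \cite{WBU}, loses too much here. Instead, we define quantities from the queries of one database alone, and show that they control the answers on every set of bits, including the hidden set of uncached bits.

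Draw $\theta$ uniformly from $[K]^T$, independently of $(R,W)$. By \eqref{privacy}, $\theta$ is independent of $Q_{n,1:T}$ for each $n$. We fix a realization of $(R,\theta)$, so that all answers are fixed functions of $W$. In this section, entropies are over $W$ only, and $\mathbb E$ denotes expectation over $(R,\theta)$.

Let $E$ be the set of all $KL$ bit positions, let $E_k$ be the positions of $W_k$, and let $E_S=\bigcup_{k\in S}E_k$ for $S\subseteq[K]$. Choose a set $U$ of uncached positions with exactly $\lceil(1-r)L\rceil$ positions in each message, and put $U_S=U\cap E_S$. For $X\subseteq E$, let $W(X)$ be the bits at the positions in $X$, and define
\begin{align}
f_{n,t}(X)=H\big(A_{n,t}\,|\,W(E\setminus X)\big),\qquad f_t(X)=H\big(A_{1:N,t}\,|\,W(E\setminus X)\big).
\end{align}
Let $e_t=H(W_{\theta_t}|Z,A_{1:N,t})$, so that $\mathbb E[e_t]\leq\delta L$ by \eqref{reliability}. We use four properties of these functions.
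\begin{enumerate}
\item[(P1)] $f_{n,t}$ is nondecreasing and submodular, with $f_{n,t}(\emptyset)=0$ and $f_{n,t}(\{b\})\leq1$. Submodularity follows from $f_{n,t}(X)=H(A_{n,t},W(E\setminus X))-|E\setminus X|$.
\item[(P2)] $f_t\leq\sum_nf_{n,t}$.
\item[(P3)] $f_t-f_{n,t}$ is nondecreasing, since its value at $X$ is $H(A_{1:N,t}|A_{n,t},W(E\setminus X))$.
\item[(P4)] If $X\subseteq U$ and $\theta_t=k$, then $f_t(X)\geq|X\cap E_k|+f_t(X\setminus E_k)-e_t$. Indeed,
\[
f_t(X)-f_t(X\setminus E_k)=|X\cap E_k|-H\big(W(X\cap E_k)\,|\,A_{1:N,t},W(E\setminus X)\big),
\]
and $W(E\setminus X)$ contains the cache.
\end{enumerate}

For a real vector $a$ indexed by positions, write $a(X)=\sum_{b\in X}a(b)$. The first lemma is a form of Fujishige's theorem on lexicographically optimal bases \cite{Fujishige}. We include its short proof.

\begin{lemma}[Densities]\label{lem:density}
For every $n$ and nonempty $S\subseteq[K]$, there are vectors $a^S_{n,1},\dots,a^S_{n,T}\in[0,1]^{E_S}$, determined by $Q_{n,1:T}$, with the following property. Put
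\[
\alpha_n^S=\frac1T\sum_{t=1}^Ta^S_{n,t},\qquad B_n^S(\lambda)=\{b\in E_S:\alpha^S_n(b)\leq\lambda\}.
\]
Then, for all $t$, all $X\subseteq E_S$, and all real $\lambda$,
\begin{align}\label{tight}
f_{n,t}(X)\geq a^S_{n,t}(X),\qquad f_{n,t}\big(B^S_n(\lambda)\big)=a^S_{n,t}\big(B^S_n(\lambda)\big).
\end{align}
\end{lemma}
\begin{Proof}
We omit $n$ and $S$ from the vectors. Let $\Pi_t$ be the polytope of vectors $a$ that satisfy $a(X)\leq f_{n,t}(X)$ for all $X\subseteq E_S$, with equality for $X=E_S$. By submodularity, $\Pi_t$ contains the vector of increments of $f_{n,t}$ along any ordering of $E_S$. Also $\Pi_t\subseteq[0,1]^{E_S}$, since $f_{n,t}(E_S)-f_{n,t}(E_S\setminus\{b\})\leq a(b)\leq f_{n,t}(\{b\})$. Choose $a_t\in\Pi_t$, for $t=1,\dots,T$, to minimize $\sum_b\alpha(b)^2$, breaking ties by a fixed rule.

Fix $t$, and call $X$ tight if $a_t(X)=f_{n,t}(X)$. By submodularity, unions and intersections of tight sets are tight. If $\alpha(b)<\alpha(b')$, then some tight set $X_{b,b'}$ contains $b$ but not $b'$. Otherwise we could move a small amount from $a_t(b')$ to $a_t(b)$, stay in $\Pi_t$, and decrease the objective. A level set $B=B_n^S(\lambda)$ other than $\emptyset$ and $E_S$ equals $\bigcup_{b\in B}\bigcap_{b'\notin B}X_{b,b'}$, so it is tight. The sets $\emptyset$ and $E_S$ are tight as well.
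\end{Proof}

The databases may have learned different things about the cache, so their densities may differ. Define
\[
\mu^S(b)=\max_n\alpha^S_n(b),\qquad b\in E_S,
\]
and let $n^S(b)$ be the smallest $n$ that attains the maximum. The next lemma allows us to charge each bit at the database where its density is largest.

\begin{lemma}[Interference lower bound]\label{lem:max}
For all $t$, nonempty $S\subseteq[K]$, and $X\subseteq E_S$,
\begin{align}
f_t(X)\geq\sum_{b\in X}a^S_{n^S(b),t}(b).
\end{align}
\end{lemma}
\begin{Proof}
We use induction on $|X|$. The empty set is trivial. Otherwise, let $\lambda=\max_{b\in X}\mu^S(b)$, and let $n$ be the smallest value of $n^S(b)$ over the positions $b\in X$ with $\mu^S(b)=\lambda$. The set $B=\{b\in E_S:\alpha^S_n(b)<\lambda\}$ is one of the level sets in Lemma~\ref{lem:density}, and $X\setminus B$ is nonempty. Every $b\in X\setminus B$ has $\alpha_n^S(b)=\mu^S(b)=\lambda$, so $n^S(b)=n$ by the choice of $n$. Now
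\begin{align}
f_t(X)-f_t(X\cap B)&\geq f_{n,t}(X)-f_{n,t}(X\cap B)\label{m1}\\
&\geq f_{n,t}(X\cup B)-f_{n,t}(B)\label{m2}\\
&\geq a^S_{n,t}(X\setminus B),\label{m3}
\end{align}
where \eqref{m1} follows from (P3), \eqref{m2} from submodularity, and \eqref{m3} from \eqref{tight}. Applying the induction hypothesis to $X\cap B$ completes the proof.
\end{Proof}

We now use privacy. For a sequence $x=(x_1,\dots,x_T)$ and $k\in[K]$, let
\[
\avg{x}_k=\frac KT\sum_{t:\,\theta_t=k}x_t.
\]
If $x\in[0,1]^T$ is independent of $\theta$, then, given $x$, the variable $\avg x_k$ has mean $\frac1T\sum_tx_t$ and variance at most $K/T$. This applies to the constant sequence $1$. It also applies to each sequence $a_n^S(b)=(a^S_{n,t}(b))_{t=1}^T$, because that sequence is determined by $Q_{n,1:T}$. Hence the total error
\begin{align}
\varepsilon=\sum_{k=1}^K\Bigg(\big|\avg1_k-1\big|+\frac{\avg e_k}L+\frac1L\sum_{n}\sum_{S\neq\emptyset}\sum_{b\in E_S}\big|\avg{a_n^S(b)}_k-\alpha^S_n(b)\big|\Bigg)
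\end{align}
satisfies
\begin{align}\label{epsbound}
\mathbb E[\varepsilon]\leq K\delta+K(1+NK2^K)\sqrt{K/T}.
\end{align}

For nonempty $S$ and $b\in U_S$, define
\begin{align}\label{gamma}
\gamma^S(b)=\frac1{|S|}\Bigg(1+\sum_{k\in S:\ b\notin E_k}\mu^{S\setminus\{k\}}(b)\Bigg).
\end{align}
Let $X\subseteq U_S$ and $k\in S$. We apply (P4) at the times with $\theta_t=k$, and bound $f_t(X\setminus E_k)$ by Lemma~\ref{lem:max} with the set $S\setminus\{k\}$. This gives
\[
\avg{f(X)}_k\geq|X\cap E_k|+\sum_{b\in X\setminus E_k}\mu^{S\setminus\{k\}}(b)-\varepsilon L,
\]
where the sum is empty if $S=\{k\}$. Averaging over $k\in S$, we obtain
\begin{align}\label{lower}
\frac1{|S|}\sum_{k\in S}\avg{f(X)}_k\geq\gamma^S(X)-\varepsilon L,\qquad X\subseteq U_S.
\end{align}

Fix any $\eta>\sqrt\varepsilon$, and put $\rho_\eta=\frac{1-r}{N+2\eta}$.

\begin{lemma}[Harmonic mean bound]\label{lem:harmonic}
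For every nonempty $S\subseteq[K]$,
\begin{align}
\frac1{|U_S|}\sum_{b\in U_S}\frac{\gamma^S(b)}{\mu^S(b)+\eta}\leq\frac1{\rho_\eta}.
\end{align}
\end{lemma}
\begin{Proof}
For $\lambda\geq0$, let $X_\lambda=\{b\in U_S:\mu^S(b)\leq\lambda\}$. This set is contained in $B^S_n(\lambda)$ for every $n$. By (P1), (P2) and \eqref{tight},
\[
f_t(X_\lambda)\leq\sum_nf_{n,t}\big(B_n^S(\lambda)\big)=\sum_na^S_{n,t}\big(B^S_n(\lambda)\big).
\]
Thus $\avg{f(X_\lambda)}_k\leq\sum_n\alpha_n^S(B_n^S(\lambda))+\varepsilon L$ for every $k$. Together with \eqref{lower}, this gives
\begin{align}
\gamma^S(X_\lambda)\leq\sum_n\alpha^S_n\big(B^S_n(\lambda)\big)+2\varepsilon L.
\end{align}
We multiply by $(\lambda+\eta)^{-2}$ and integrate over $\lambda\geq0$. Since $\int_x^\infty(\lambda+\eta)^{-2}d\lambda=\frac1{x+\eta}$,
\begin{align}
\sum_{b\in U_S}\frac{\gamma^S(b)}{\mu^S(b)+\eta}\leq\sum_n\sum_{b\in E_S}\frac{\alpha^S_n(b)}{\alpha^S_n(b)+\eta}+\frac{2\varepsilon L}\eta\leq(N+2\eta)|S|L.
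\end{align}
The claim follows from $|U_S|\geq(1-r)|S|L$.
\end{Proof}

For $1\leq j\leq K$, let $\Gamma_j$ and $G_j$ be the geometric means of $\gamma^S(b)$ and of $\mu^S(b)+\eta$, respectively, over all pairs $(S,b)$ with $|S|=j$ and $b\in U_S$.

\begin{lemma}[Induction lemma]\label{lem:induction}
If $K\eta<1$, then for $1\leq j\leq K$,
\begin{align}
j\,\Gamma_j\geq(1-K\eta)\left(1+\rho_\eta+\cdots+\rho_\eta^{j-1}\right).
\end{align}
\end{lemma}
\begin{Proof}
We have $\Gamma_1=1$. By Lemma~\ref{lem:harmonic} and the inequality of arithmetic and geometric means,
\begin{align}\label{i1}
G_j\geq\rho_\eta\Gamma_j,\qquad 1\leq j\leq K.
\end{align}
Let $|S|=j\geq2$ and $b\in U_S$. The sum in \eqref{gamma} has $j-1$ terms. Let $g^S(b)$ be the geometric mean of the corresponding numbers $\mu^{S\setminus\{k\}}(b)+\eta$. Then
\[
j\,\gamma^S(b)\geq1-K\eta+(j-1)g^S(b).
\]
The geometric mean of $g^S(b)$ over all $(S,b)$ is $G_{j-1}$, because each pair $(S',b)$ with $|S'|=j-1$ and $b\in U_{S'}$ arises from exactly $K-j+1$ sets $S$. The function $x\mapsto\ln(1-K\eta+(j-1)e^x)$ is convex, so Jensen's inequality and \eqref{i1} give
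\begin{align}
j\,\Gamma_j\geq1-K\eta+(j-1)G_{j-1}\geq1-K\eta+\rho_\eta(j-1)\Gamma_{j-1}.
\end{align}
The lemma follows by induction on $j$.
\end{Proof}

To finish, let $\Delta=\frac1{TL}\sum_{t,n}H(A_{n,t})$, so that $D=\mathbb E[\Delta]$. By (P1), (P2), and \eqref{lower} with $S=[K]$ and $X=U$,
\begin{align}
\Delta\geq\frac1{TL}\sum_tf_t(U)=\frac1{KL}\sum_{k=1}^K\avg{f(U)}_k\geq\frac{\gamma^{[K]}(U)}L-\varepsilon\geq(1-r)K\Gamma_K-\eta^2.
\end{align}
Suppose $K\eta<1$. We have $\rho_\eta^i\geq\rho^i(1-2K\eta)$ for $0\leq i<K$, and $\Phi(r)\leq K$. Lemma~\ref{lem:induction} therefore gives
\[
\Delta\geq(1-3K\eta)\Phi(r)-\eta^2\geq\Phi(r)-4K^2\eta.
\]
If $K\eta\geq1$, the last expression is negative, so the bound still holds. Letting $\eta$ decrease to $\sqrt\varepsilon$, we get $\Delta\geq\Phi(r)-4K^2\sqrt\varepsilon$ for every realization of $(R,\theta)$. By the concavity of the square root and \eqref{epsbound},
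\begin{align}
D\geq\Phi(r)-4K^2\left(K\delta+K(1+NK2^K)\sqrt{K/T}\right)^{1/2}.
\end{align}
Letting $\delta\to0$ completes the proof of Theorem~\ref{thm:main}.

\section{Gap Analysis for Coded and Updated Caches}\label{sec:gap}
In this section, we prove Theorems~\ref{thm:coded} and~\ref{thm:dyn} by examining short windows of consecutive retrievals. The use of repeated demands to handle coded caches, and the appearance of a factor $2$, have counterparts in the coded caching converses of \cite{YMA2}. The demand sequence is now deterministic, and all entropies are conditioned on $R$.

\subsection{Bounds on a Window of Retrievals}
Consider any scheme of cost $D$, and fix a window length $J\leq T$. For a starting time $t_0\in\{0,\dots,T-J\}$, write $A_n^j=A_{n,t_0+j}$ and $A^j=(A_1^j,\dots,A_N^j)$. For $j\in[J]$ and $i\in[K]$, let $c(j,i)$ be the average over $t_0$ of
\begin{align}\label{cdef}
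\frac1{NL}\sum_{n=1}^NI\big(A_n^j;W_i\,|\,A_n^{1:j-1},W_{i+1:K}\big).
\end{align}
The $n$th term is the expectation of a function of $Q_{n,1:T}$. By \eqref{privacy}, it is the same for all demand sequences. Put
\[
y=\frac DN\cdot\frac T{T-J+1}.
\]
For each $j$, the average over $t_0$ of $\frac1{NL}\sum_nH(A_n^j)$ is at most $y$. Applying the chain rule in $i$ and in $j$, respectively, gives the row and column bounds
\begin{align}\label{rowcol}
\sum_{i}c(j,i)\leq y,\qquad\sum_jc(j,i)\leq1.
\end{align}

\begin{lemma}[Distinct demands]\label{lem:window}
Let $k\leq\min(K,J)$. Suppose that $H(Z_t|W_{k+1:K})\leq u_kL$ for all $t$ and all demand sequences. Then
\begin{align}
N\sum_{i+j\leq k+1}c(j,i)\geq k-u_k-k\delta.
\end{align}
\end{lemma}
\begin{Proof}
Fix $t_0$, and let the first $k$ demands in the window be $k,k-1,\dots,1$. We have $(k-u_k)L\leq H(W_{1:k}|Z_{t_0},W_{k+1:K})$. We bound the right side by applying the chain rule to $A^1,W_k,A^2,W_{k-1},\dots,A^k,W_1$, in this order. The cache $Z_{t_0}$ and the earlier answers in the window determine the current cache, so each message term is at most $\delta L$ by \eqref{reliability}. The term for $A^j$ is at most
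\begin{align}\label{fresh}
\sum_nH\big(A^j_n\,|\,A_n^{1:j-1},W_{k+2-j:K}\big)=\sum_n\sum_{i\leq k+1-j}I\big(A_n^j;W_i\,|\,A_n^{1:j-1},W_{i+1:K}\big).
\end{align}
Summing over $j$ and averaging over $t_0$ proves the lemma.
\end{Proof}

\begin{lemma}[Triangular sums]\label{lem:triangle}
Let $q=\frac{(J+1)y}{1+y}$. Suppose that a nonnegative array $c(j,i)$ has all row sums at most $y$, and that every column $i<q+\frac12$ has sum at most $1$. Then
\begin{align}
\sum_{k=1}^J\ \sum_{i+j\leq k+1}c(j,i)\leq\frac{(J+1)^2}2\cdot\frac y{1+y}.
\end{align}
\end{lemma}
\begin{Proof}
Let $p=J+1-q=\frac{J+1}{1+y}$. The number of times that $c(j,i)$ is counted is
\[
(J+2-i-j)^+\leq\left(p+\tfrac12-j\right)^++\left(q+\tfrac12-i\right)^+.
\]
By convexity, $\sum_{j\geq1}(p+\frac12-j)^+\leq\int_0^\infty(p-x)^+dx=\frac{p^2}2$, and likewise for $q$. The total is at most $\frac12(yp^2+q^2)$, which is the stated bound.
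\end{Proof}

\subsection{Proof of Theorem~\ref{thm:coded}}
\paragraph{Separately coded caches:} Here we may take $u_k=rk$. Let $J=K$, sum Lemma~\ref{lem:window} over $k\in[K]$, and apply Lemma~\ref{lem:triangle}. This gives
\begin{align}\label{ratio}
\frac y{1+y}\geq\rho\,\frac J{J+1}-2\delta.
\end{align}
As $\delta\to0$ and $T\to\infty$, \eqref{ratio} becomes
\begin{align}\label{solved}
D\geq\frac{N\rho}{1+\frac1J-\rho}=\frac{N(1-r)}{N-1+r+\frac NJ},
\end{align}
which is \eqref{sepbound}.

\paragraph{Fixed caches with arbitrary content:} Let $J=2K-1$. Relabel the messages so that $W_K$ minimizes $I(Z;W_i)$ over $i$, and write $I(Z;W_K)=\kappa L$. Form $\tilde c$ from $c$ by increasing the entries of column $K$ until every row sum is exactly $y$. We claim that
\begin{align}\label{claim}
N\sum_{i+j\leq k+1}\tilde c(j,i)\geq K(1-r)+(k-K)(1-\kappa)-2k\delta,\qquad1\leq k\leq J.
\end{align}

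For $k\leq K$, the independence of the messages gives $I(Z;W_{k+1:K})\geq(K-k)\kappa L$. Hence Lemma~\ref{lem:window} applies with $u_k=rK-(K-k)\kappa$, and \eqref{claim} follows.

For $k>K$, let the first $k-K+1$ demands in the window all be $K$, followed by $K-1,\dots,1$. We have $K(1-r)L\leq H(W|Z)$. As in Lemma~\ref{lem:window}, we bound $H(W|Z)$ by the chain rule, revealing each answer and then the message it retrieves. The message terms total at most $k\delta L$. The term for $A^1$ is at most $\sum_nH(A^1_n)$. For $2\leq j\leq k-K+1$, the term for $A^j$ is at most
\[
H(A^j|Z,W_K)=H(A^j|Z)-I(A^j;W_K|Z)\leq\sum_nH(A^j_n)-(1-\kappa-\delta)L,
\]
where we used \eqref{reliability} and the fact that the cache is fixed. The later terms are bounded by \eqref{fresh}. Rows $1,\dots,k-K+1$ of $\tilde c$ lie entirely in the region $i+j\leq k+1$, and each has sum $y$. Averaging over $t_0$ therefore gives \eqref{claim}.

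When we sum \eqref{claim} over $k=1,\dots,2K-1$, the terms containing $\kappa$ cancel, and we obtain
\begin{align}\label{summed}
N\sum_{k=1}^J\ \sum_{i+j\leq k+1}\tilde c(j,i)\geq(1-r-2\delta)\frac{J(J+1)}2.
\end{align}
If $q\leq K-\frac12$, Lemma~\ref{lem:triangle} places no condition on column $K$. It then applies to $\tilde c$, and \eqref{summed} gives \eqref{ratio}. If $q>K-\frac12$, then $\frac y{1+y}>\frac12\cdot\frac J{J+1}$. This also gives \eqref{ratio}, because $\rho\leq\frac12$ when $N\geq2$ or $r\geq\frac12$. In both cases \eqref{solved} holds with $J=2K-1$, which is \eqref{fixbound}.

\subsection{Proof of Theorem~\ref{thm:dyn}}
\paragraph{Converse:} For an unrestricted cache we may take $u_k=\min(k,rK)$. With $x=(1-r)K$,
\[
\sum_{k=1}^K(k-u_k)=\sum_{l=0}^{K-1}(x-l)^+\geq\frac{x(x+1)}2\geq(1-r)^2\,\frac{K(K+1)}2.
\]
The first inequality holds because the sum is the linear interpolation of the convex function $x(x+1)/2$ between the integers. Thus the proof of \eqref{sepbound} applies with $1-r$ replaced by $(1-r)^2=1-r'$. This is the lower bound in \eqref{dynbound}. For $N=1$ and $M=rK$, it reads
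\[
D^*_{\rm dyn}(r)\geq\frac{(K-M)^2}{K(2M+1)-M^2}\geq\frac{K-2M}{2M+1}.
\]

\paragraph{Achievability:} The upper bound in \eqref{dynbound} follows from Theorem~\ref{thm:main}. For \eqref{single}, we use one-time parities, as in PIR with client preprocessing \cite{CGK,ISW}, and stagger their renewal across the bit positions. Let $L=2M+1$, and let $\mathbf w_p\in\mathbb F_2^K$ collect the $p$th bits of the messages.

At times $t\equiv p\pmod L$, the user downloads $\mathbf w_p$ and reads the desired bit. It then stores $L-1$ parities $\mathbf h\cdot\mathbf w_p$, for fresh independent uniform vectors $\mathbf h\in\mathbb F_2^K$. At each of the next $L-1$ times, it takes one of these parities and downloads $(\mathbf h+\mathbf e_{\theta_t})\cdot\mathbf w_p$. It adds the two to get the desired bit, and discards the parity. The initial cache holds the parities that each position needs before its first renewal.

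Each $\mathbf h$ is used once and the schedule is fixed, so the scheme is private. Between retrievals, the $L$ positions hold $0,1,\dots,L-1$ parities in some order, for a total of $ML$ bits. Each retrieval downloads $K+L-1$ bits, so the cost is $\frac{K+2M}{2M+1}$.

\section{Conclusion}
We determined the optimal download cost of PIR with an unknown uncoded cache that is reused for arbitrarily many retrievals. The cost is $\sum_{i=1}^K(1-r)^i/N^{i-1}$ for all $K$, $N$ and $r$. For $K\geq2$ and $0<r<1$ it is strictly below the memory-sharing cost, and it is achievable without a trusted source of cache content. Its large-$K$ limit $\frac{N(1-r)}{N-1+r}$ remains optimal for separately coded caches with arbitrary updates and, when $N\geq2$, for fixed caches with arbitrary content.

Two questions remain open. First, when the cache is both jointly coded and updated, Theorem~\ref{thm:dyn} bounds the tradeoff but does not determine it. In particular, we do not know whether $\frac{N(1-r)}{N-1+r}$ is still the limit for $N\geq2$. Second, the message length \eqref{length} is doubly exponential in the number of retrievals served by one cache. It would be useful to know how short the messages can be at nearly the same download cost.

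\end{document}
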